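\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath,amsthm}
\usepackage{amssymb}
\usepackage{indentfirst}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Equilateral sets in dual spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $e(X)$ be the largest size of an equilateral set in a $d$-dimensional normed space $X$. We construct spaces with $e(X)e(X^*)\ge 2.005^d$, which disproves a conjecture of Swanepoel. We also answer his accompanying question by showing that this product is always $o(4^d)$.
\end{abstract}

A subset of a normed space $X$ is {\it equilateral} if all distances between its distinct points are the same. We write $e(X)$ for the largest size of such a set, $X^*$ for the dual space, and $d$ for the dimension. In the 1970s Petty \cite{P} and Soltan \cite{So} deduced from a theorem of Danzer and Gr\"unbaum \cite{DG} that
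$$
e(X)\le 2^d,
$$
with equality only for $\ell_\infty^d$. The dual of this extremal space behaves very differently: in 2003 Alon and Pudl\'ak \cite{AP} showed that $e(\ell_1^d)=O(d\log d)$.

In 2017 Swanepoel \cite[Section 3]{Sw} conjectured that such a trade-off is unavoidable, namely that every $d$-dimensional space satisfies
$$
e(X)\,e(X^*)\le 2^{d+o(d)}.
$$
This would be sharp for all the spaces $\ell_\infty^a\oplus\ell_1^{d-a}$, where $e(X)\ge 2^a$ and $e(X^*)\ge 2^{d-a}$. As a first step, he asked for a proof that $e(X)e(X^*)=o(4^d)$. We know of no progress on either problem since then.

We settle both of them. The conjecture is false:

\begin{theorem}\label{thm1}
For every sufficiently large $d$ there is a strictly convex and smooth $d$-dimensional space $X$ in which both $e(X)$ and $e(X^*)$ are at least $2.005^{d/2}$.
\end{theorem}

The weaker statement is true:

\begin{theorem}\label{thm2}
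If $d$ is sufficiently large, then every $d$-dimensional space $X$ satisfies $\min\{e(X),e(X^*)\}\le 2^d\exp(-d^{1/9})$.
\end{theorem}

Together with the bound of Petty and Soltan, the two theorems give
$$
2.005^d\le \max_{\dim X=d} e(X)\,e(X^*)\le 4^d\exp(-d^{1/9})
$$
for large $d$. We do not determine the exponential growth rate of this maximum.

Our counterexample is built from {\it acute} sets, that is, Euclidean sets in which all angles are less than $\pi/2$. Exponentially large acute sets were first found by Erd\H os and F\"uredi \cite{EF}, and it is well known that an acute set is equilateral in a suitable norm. The construction resembles that of Zakharov \cite{Z}, in which scalar product inequalities that hold with a margin survive when a second configuration is superimposed on a smaller scale. We take two large subsets of the cube, one for $X$ and one for $X^*$, and let their spans overlap in a subspace where both sets look small. An overlap of dimension $\rho d$ gains a factor $2^{\rho d}$, while the margin needed for it costs only about $2^{O(\rho^2\log(1/\rho))d}$. The right angles are then removed by the one-coordinate form of Zakharov's perturbation, which is due to Gerencs\'er and Harangi \cite{GH}. The proof of Theorem~\ref{thm2} refines the volume argument of \cite{DG}.\\

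Throughout, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and scalar product, and $X^*$ is identified with $\R^d$ by means of the latter. Besides the Brunn--Minkowski and Blaschke--Santal\'o inequalities, we use the following known estimates.

First, let $\Pi$ be the orthogonal projection of $\R^n$ onto a uniformly random subspace of dimension $r<n$. By \cite[Lemma 2.2]{DaG}, for $v\ne0$ and $s>1$ we have
\begin{equation}\label{proj}
\Prob\Big(|\Pi v|^2\ge s\,\frac rn\,|v|^2\Big)\le \exp\Big(-\frac r2\,(s-1-\ln s)\Big).
\end{equation}

Second, let $x$ be uniformly distributed in the unit ball of a norm $\|\cdot\|$ on $\R^d$, and suppose that $x$ has identity covariance matrix. Let $g$ be a standard Gaussian vector. There is a number $\Lambda=\Lambda(d)\ge1$, bounded by a fixed power of $\log d$ for large $d$, such that
\begin{equation}\label{gauss}
\E\|g\|\le\Lambda\qquad\text{and}\qquad \E\,p(x)\le\Lambda\,\E\,p(g)\ \ \text{for every seminorm }p.
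\end{equation}
The first inequality is the $M$-bound of Bizeul and Klartag \cite{BK}. The second is the theorem of Eldan and Lehec \cite{EL}, combined with the polylogarithmic thin-shell bound of Klartag and Lehec \cite{KL}. Also, Borell's lemma \cite{Bo} gives
\begin{equation}\label{borell}
\Prob(\langle x,\theta\rangle\ge s)\le C\exp(-cs)\qquad\text{for }|\theta|=1,\ s\ge0.
\end{equation}
Here and below $C,c$ are positive absolute constants that may change from line to line. Theorem~\ref{thm1} needs only \eqref{proj}.\\

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $v\neq0$ put $v^*:=v/|v|^2$, so that $\langle v,v^*\rangle=1$ and $v^{**}=v$. For a finite set $Y$ let $D(Y)$ be the set of differences of its distinct points. We will find two acute sets $Y,Z\subset\R^d$, each of size at least $2.005^{d/2}$, such that
\begin{equation}\label{cross}
\langle u,v\rangle<1\quad\text{and}\quad\langle u^*,v^*\rangle<1\qquad\text{for all }u\in D(Y),\ v\in D(Z).
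\end{equation}
After that we will build the norm from $Y$ and $Z$.

\medskip
{\it A subset of the cube.} Put
$$
r:=\Big\lfloor\frac{d-1}{127}\Big\rfloor,\qquad n:=64r,\qquad \alpha:=\sqrt{\frac{64r}{15}},
$$
and let $\Pi$ be as in \eqref{proj}. Call a vertex $x\in\{\pm1\}^n$ {\it bad} if $|\Pi x|\ge\alpha/2$. By \eqref{proj} with $s=16/15$, this has probability at most $1/4$ when $d$ is large.

Call a pair of distinct vertices $x,y$ {\it bad} if $|\Pi(x-y)|\ge|x-y|^2/\alpha$. If $x$ and $y$ differ in $h$ coordinates, then $|x-y|^2=4h$, and this is the event in \eqref{proj} with $s=60h/r$. By concavity of the logarithm, $s-1-\ln s\ge s/4-\ln(4/3)$. Hence the pair is bad with probability at most
$$
(4/3)^{r/2}\exp(-rs/8)=(4/3)^{r/2}\exp(-7.5h).
$$
For $s\le1$ this bound exceeds $1$, so it is valid in that case too. Summing over $y$, we see that the expected number of bad pairs containing a given vertex is at most
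$$
\Delta:=(4/3)^{r/2}\big(1+\eu^{-7.5}\big)^n.
$$

Select each vertex independently with probability $1/\Delta$. Then discard the bad vertices and one vertex from each selected bad pair. On average at least $\frac34\cdot 2^n/\Delta-\frac12\cdot2^n/\Delta$ vertices remain. So we can fix $\Pi$ and a set $H\subset\{\pm1\}^n$ with no bad vertices, no bad pairs and $|H|\ge 2^n/(4\Delta)$. By the definitions,
\begin{equation}\label{small}
|\Pi u|<1\quad\text{and}\quad|\Pi u^*|<1\qquad\text{for all }u\in D(H/\alpha).
\end{equation}
Since $\frac32\exp(-128\,\eu^{-7.5})>1.39$ and $1.0025^{127}<1.38$, for large $d$ we get
$$
|H|^2\ge\frac1{16}\cdot2^{127r}\cdot1.39^r\ge2.005^d.
$$

\medskip
{\it Two overlapping copies.} As $2n-r+1\le d$, the space $\R^d$ contains an orthogonal sum
$$
\R^{n-r}\oplus\R^r\oplus\R^{n-r}\oplus\R.
$$
Embed $\R^n$ isometrically onto the first two summands, and also onto the second and third, in both cases sending the range of $\Pi$ to $\R^r$. Let $Y_0$ and $Z_0$ be the two images of $H/\alpha$. Only the common summand $\R^r$ contributes to the scalar products in \eqref{cross}. Thus \eqref{small} shows that $Y_0$ and $Z_0$ satisfy \eqref{cross}.

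\medskip
{\it Removing right angles.} Number the points of $H$, take a small $\tau>0$, and put $\varepsilon_x:=\tau^i$ for the $i$-th point $x$. Replace $x$ by
$$
\tilde x:=\big((1-\varepsilon_x)x,\ \sqrt{3n\varepsilon_x}\big)\in\R^{n+1}.
$$
Consider distinct $x,y,z\in H$. Let $I$ and $J$ be the sets of coordinates in which $x$ differs from $y$ and from $z$, respectively. Then $\langle y-x,z-x\rangle=4|I\cap J|$. If this number is positive, the angle at $\tilde x$ is acute for small $\tau$. Otherwise put $\varepsilon:=\max\{\varepsilon_x,\varepsilon_y,\varepsilon_z\}$ and expand:
\begin{align*}
\langle\tilde y-\tilde x,\tilde z-\tilde x\rangle={}&2|I|(\varepsilon_z-\varepsilon_x)+2|J|(\varepsilon_y-\varepsilon_x)\\
&+3n\big(\sqrt{\varepsilon_y}-\sqrt{\varepsilon_x}\big)\big(\sqrt{\varepsilon_z}-\sqrt{\varepsilon_x}\big)+O(n\varepsilon^2).
\end{align*}
Divide by $\varepsilon$ and let $\tau\to0$. The limit equals $3n-2|I|-2|J|\ge n$ if $\varepsilon=\varepsilon_x$. It equals $2|J|$ if $\varepsilon=\varepsilon_y$, and $2|I|$ if $\varepsilon=\varepsilon_z$. So the perturbed set is acute for all small $\tau$.

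Apply this perturbation, scaled by $1/\alpha$, to $Y_0$ and to $Z_0$, using the last summand $\R$ for the new coordinate. Condition \eqref{cross} consists of finitely many strict inequalities, so it persists for small $\tau$. This gives the required sets $Y$ and $Z$.

\medskip
{\it The norm.} Let $v=z-z'$ and $w=y-y'$ be distinct nonzero differences of points of one acute set. Then
$$
|w|^2-\langle v,w\rangle=\langle y-z,y-y'\rangle+\langle z'-y',y-y'\rangle>0,
$$
because both terms are nonnegative, the first vanishes only if $z=y$, and the second vanishes only if $z'=y'$. In other words, $\langle v,w^*\rangle<1$. Combining this with \eqref{cross}, we see that the centrally symmetric finite set
$$
V:=D(Y)\cup\{v^*:v\in D(Z)\}
$$
satisfies $\langle v,w^*\rangle<1$ for all distinct $v,w\in V$. Choose $\beta\in(0,1)$ larger than all these scalar products, and choose $\delta>0$ with $\delta|w|^2<1$ for all $w\in V$. Define
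$$
\Phi(x):=\delta|x|^2+\sum_{w\in V}\frac{1-\delta|w|^2}{(1-\beta)^2}\,\max\{\langle x,w^*\rangle-\beta,\,0\}^2.
$$
This function is even, strictly convex and continuously differentiable, and $\Phi(0)=0$. Therefore $\{\Phi\le1\}$ is the unit ball of a strictly convex and smooth space $X$.

Near a point $w\in V$, every term of the sum other than the one indexed by $w$ vanishes. Hence $\Phi(w)=1$, and $\nabla\Phi(w)$ is a positive multiple of $w^*$. It follows that
$$
\|w\|_X=1\qquad\text{and}\qquad\|w^*\|_{X^*}=\langle w,w^*\rangle=1.
$$
The first equality shows that $Y$ is equilateral in $X$, and the second shows that $Z$ is equilateral in $X^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We first show that one of the two unit balls is hardly changed by small translations along a certain large subspace. A big equilateral set would give a very dense packing of translates of this ball, and we could then squeeze the packing along that subspace into too small a volume. All $o(1)$ terms below are uniform in $X$.

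\medskip
{\it Choosing between $X$ and $X^*$.} Let $K$ be the unit ball of $X$, let $x$ be uniform in $K$, and let $\nu$ be the gradient of the norm at $x$. It exists almost surely and belongs to the polar body $K^\circ$. Put
$$
S:=\E\,xx^{\mathsf T},\qquad\Sigma:=\E\,\nu\nu^{\mathsf T}.
$$
Define $\nu'\in K$, $S'$ and $\Sigma'$ in the same way, starting from $K^\circ$.

Write $\mathbf n(y)$ for the outer unit normal at $y\in\partial K$. The point $y=x/\|x\|$ is independent of $\|x\|$ and has density $\langle y,\mathbf n(y)\rangle/(d\vol K)$ with respect to surface area. Moreover, $\nu=\mathbf n(y)/\langle y,\mathbf n(y)\rangle$ and $\E\|x\|=d/(d+1)$. The divergence theorem now gives
\begin{equation}\label{div}
\E\langle x,\theta\rangle\langle\nu,\theta\rangle=\frac{|\theta|^2}{d+1}\qquad\text{for all }\theta\in\R^d.
\end{equation}
On each line parallel to a vector $w$, the points of $K$ that leave $K$ when shifted by $w$ form a set of length at most $|w|$. So Cauchy's projection formula gives
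\begin{equation}\label{shift}
\Prob(x+w\notin K)\le\frac1{2\vol K}\int_{\partial K}|\langle\mathbf n,w\rangle|=\frac d2\,\E|\langle\nu,w\rangle|\le\frac d2\,\langle\Sigma w,w\rangle^{1/2}.
\end{equation}

If $\nu$ and $\nu'$ are taken independent, then $\tr(\Sigma\Sigma')=\E\langle\nu,\nu'\rangle^2\le1$. By the AM--GM inequality, $\det\Sigma\det\Sigma'\le d^{-d}$.

Next, $\det S\le(2\Lambda)^{2d}(\vol K)^2$. Indeed, this inequality is invariant under linear maps, so we may check it for $S=I$. Then \eqref{gauss} gives $\Prob(g\in2\Lambda K)\ge1/2$, and hence $\vol(2\Lambda K)\ge1$. The analogous bound holds for $S'$. The Blaschke--Santal\'o inequality gives $\vol K\vol K^\circ\le(2\pi\eu/d)^d$, and so
$$
\det(S\Sigma)\det(S'\Sigma')\le\lambda^{2d},\qquad\text{where }\ \lambda:=8\pi\eu\Lambda^2d^{-3/2}.
$$
Exchanging $X$ and $X^*$ if necessary, we assume that $\det(S\Sigma)\le\lambda^d$. We will bound $e(X)$. Since $\det(S\Sigma)$ is invariant under linear changes of coordinates, we may also assume that $S=I$.

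\medskip
{\it The subspace.} By \eqref{div} and the Cauchy--Schwarz inequality, all eigenvalues of $\Sigma$ are at least $(d+1)^{-2}$. Let $T$ be the orthogonal projection onto the span of the eigenvectors with eigenvalue at most $\eu\lambda$, and let $r$ be its rank. Then $(\eu\lambda)^{d-r}(d+1)^{-2r}\le\lambda^d$. For large $d$ this implies $\eu^{d-r}\le d^r$, that is,
$$
r\ge\frac d{1+\ln d}.
$$
Jensen's inequality gives $\E\|Tg\|\le\E\|g\|$, so $\E\|Tx\|\le\Lambda^2$ by \eqref{gauss}. Therefore
\begin{equation}\label{Tx}
\Prob(\|Tx\|>4\Lambda^2)\le1/4.
\end{equation}

\medskip
{\it The spread of an equilateral set.} Put $m:=d^{1/9}$. Suppose, for a contradiction, that $A\subset X$ has $N\ge2^d\eu^{-m}$ points and all its distances equal $2$. Translate $A$ so that a uniformly random point $a\in A$ has mean zero. We claim that
\begin{equation}\label{var}
\E\langle a,\theta\rangle^2\le Cm^2\qquad\text{for }|\theta|=1.
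\end{equation}
Let $\mu$ be a median of $\langle a,\theta\rangle$. For $s>0$ put
$$
A_+:=\{b\in A:\langle b,\theta\rangle\ge\mu+s\},\qquad A_-:=\{b\in A:\langle b,\theta\rangle\le\mu\},
$$
and let $K_\pm$ be the half of $K$ on which $\pm\langle\cdot,\theta\rangle\ge0$. The translates of $K$ by points of $A$ have disjoint interiors, so $U_\pm:=A_\pm+K_\pm$ has volume $\frac12|A_\pm|\vol K$. The set $\frac12(U_+-U_-)$ lies in the part of $2K$ where $\langle\cdot,\theta\rangle\ge s/2$. By the Brunn--Minkowski inequality,
$$
\tfrac12\sqrt{|A_+||A_-|}\le2^d\,\Prob(\langle x,\theta\rangle\ge s/4).
$$
Since $|A_-|\ge N/2$, estimate \eqref{borell} yields $|A_+|/N\le C\exp(2m-cs)$. The lower tail is bounded in the same way. Integrating over $s$, we get $\E(\langle a,\theta\rangle-\mu)^2\le Cm^2$, which implies \eqref{var}.

\medskip
{\it Squeezing a packing.} Let $k$ be the least integer with $2^k\ge16\Lambda^2d/r$, and note that $2^k=d^{o(1)}$. Put
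$$
B:=\Big\{\sum_{j=0}^{k-1}2^ja_j:\ a_0,\dots,a_{k-1}\in A\Big\}.
$$
If $j$ is the largest index at which two sequences differ, then the distance between their sums is at least $2\cdot2^j-2(2^j-1)=2$. Thus $|B|=N^k$, and the translates $K+z$, $z\in B$, have disjoint interiors.

Put $t:=d^{-7/8}$. Call a pair $(x,z)\in K\times B$ {\it good} if
$$
x-tTz\in K\qquad\text{and}\qquad\|Tx\|\le4\Lambda^2.
$$
Choose $z\in B$ uniformly and independently of $x$. By \eqref{var} we have $\E|z|^2\le C4^km^2d$. By \eqref{shift} and the definition of $T$,
$$
\Prob(x-tTz\notin K)\le\frac{dt}2\big(\eu\lambda\,\E|z|^2\big)^{1/2}\le t\,m\,d^{3/4+o(1)}=d^{-1/72+o(1)}.
$$
Together with \eqref{Tx}, this shows that a random pair is good with probability at least $1/2$ when $d$ is large.

Let $R:=I-tT$ and $W:=\{x+Rz:(x,z)\text{ is good}\}$. For a good pair we have $x+Rz\in K+z$, so the parts of $W$ coming from different $z$ overlap only in sets of measure zero. Hence
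\begin{equation}\label{lower}
\vol W\ge\tfrac12N^k\vol K\ge\tfrac12\,\eu^{-km}\,2^{kd}\vol K.
\end{equation}

On the other hand, $R^{-1}(x+Rz)=z+x+\frac t{1-t}Tx$, and so
$$
R^{-1}W\subset M:=(2^k-1)\conv A+(1+8t\Lambda^2)K.
$$
As $A$ has diameter $2$, we have $\frac12(M-M)\subset(2^k+8t\Lambda^2)K$. By the Brunn--Minkowski inequality, $\vol M\le\vol\frac12(M-M)$. Using $\det R=(1-t)^r$ and the choice of $k$, we obtain
\begin{equation}\label{upper}
\vol W\le\exp\big(-tr+8t\Lambda^2d\,2^{-k}\big)\,2^{kd}\vol K\le\eu^{-tr/2}\,2^{kd}\vol K.
\end{equation}

Comparing \eqref{lower} and \eqref{upper}, we get $tr/2\le km+\ln2$. But $tr\ge d^{1/8-o(1)}$, while $km\le d^{1/9+o(1)}$. This is impossible for large $d$, so $e(X)<2^d\exp(-d^{1/9})$.
\end{proof}

\end{document}
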